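# Exact splitting of trapped attractive fermions in the anisotropic honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full attractive Hubbard model on a honeycomb lattice with one strong hopping $J'$ and two weak hoppings $J$, in an arbitrary trap. Mean-field theory predicts that the half-filled ring of the cloud cuts the superfluid in two, and that the cut heals at large attraction $U$. We prove, at every temperature, that pair correlations decay exponentially through this ring if $U<\frac54(J'-2J)$, if $U<J'(J'-2J)/8J$, and for **every** $U$ if $J'>194J$. At large anisotropy the cut therefore never heals. The range of chemical potentials obtained for the ring is exact both at $U=0$ and at $J=0$. The proof closes the equations of motion with an inequality that replaces Wick's theorem.

---

When one of the three hopping amplitudes of the honeycomb lattice is increased, the Dirac points approach each other. They merge at $J'=2J$, beyond which a gap $2(J'-2J)$ opens [1]. This transition has been observed with ultracold fermions [2].

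Grémaud [3] studied its effect on a trapped attractive gas by solving the Bogoliubov–de Gennes equations numerically. He found that the order parameter vanishes on the ring where the lattice is half filled, leaving two independent superfluid components. He expected this to happen when the attraction is smaller than the gap, and the gas to be superfluid throughout at larger attraction. The homogeneous lattice was studied in ref. [4]. For the half-filled repulsive model, a phase of weakly coupled dimers was proposed in ref. [5], and Monte Carlo simulations find such a phase in the Heisenberg limit [6].

The rigorous results known to us do not decide whether the splitting occurs in the full model. Stability theorems for band insulators [7–9] require a global gap and a sufficiently small interaction. Their local counterparts [10,11] concern ground states that are locally close to product or frustration-free states. Grover's recent strong-coupling bounds [12] control the unpaired fermions of the attractive model, but not the pairs. There are two obstacles. The ring touches strongly correlated regions that need not be gapped. Also, at large $U$ its pair gap is of order $J'^2/U$, which can be much smaller than the hopping $J$ between dimers.

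In this letter we prove the splitting for the many-body Hamiltonian, with explicit conditions and no assumption on the rest of the cloud. After stating the result, we derive an inequality for pair correlations. We then apply it to the equations of motion of a strong bond, first for weak and then for arbitrary attraction. Finally, we obtain the decay inside the ring and the decoupling of the two shells.

The strong bonds group the sites into dimers $d=\{x,\bar x\}$. On any finite union of dimers, consider

$$H=K-\sum_{x,\sigma}\mu_x n_{x\sigma}-U\sum_x s_{x\uparrow}s_{x\downarrow},\qquad K=-\sum_{x,y,\sigma}J_{xy}c^\dagger_{x\sigma}c_{y\sigma}.\tag{1}$$

Here $s=n-\frac12$, $U\ge0$, $J_{x\bar x}=J'$, and $J_{xy}=J\geq0$ on the other bonds. The local chemical potential $\mu_x$ is arbitrary and is measured from half filling. With $P_x=c_{x\downarrow}c_{x\uparrow}$ and $O(\tau)=e^{\tau H}Oe^{-\tau H}$, the pair susceptibility in the Gibbs state is

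$$\chi(x,b)=\int_0^\beta\langle P_x(\tau)P_b^\dagger\rangle\,d\tau .$$

It is symmetric in $x$ and $b$, since $H$ is real.

Given $\omega_0,\delta_0\ge0$, the *ring* is the union of the dimers with $|\mu_x+\mu_{\bar x}|\le\omega_0$ and $|\mu_x-\mu_{\bar x}|\le\delta_0$. Distances are counted in bonds. The depth $\rho(x)$ is the distance from $x$ to the sites outside the ring, and is infinite if there are none.

**Theorem.** *Assume either that*

$$\omega_0+\tfrac85U<2(J'-2J),\tag{2}$$

*or that $\omega_0<2J'$ and*

$$4J'^2-\omega_0^2-U\omega_0>J\Big[4(2J'+\omega_0)+\frac{96\,U\omega_0}{2J'-\omega_0}+32\min(U,24J')\Big]+\delta_0(9\omega_0+4U).\tag{3}$$

*Then there are $\kappa>0$ and $C$, depending only on $J,J',U,\omega_0,\delta_0$, such that for all $\beta$, $x$ and $b$,*

$$0\le\chi(x,b)\le C\big(e^{-\kappa|x-b|}+\beta e^{-\kappa\rho(x)}\big).\tag{4}$$

*Moreover, let $\Lambda$ be a set of sites whose $|\partial\Lambda|$ boundary bonds all have both ends at depth at least $\rho_0$. If $a\in\Lambda$ and $b\notin\Lambda$ both lie outside the ring, then*

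$$0\le\langle P_b^\dagger P_a\rangle\le C(1+\beta)^2|\partial\Lambda|^2e^{-2\kappa\rho_0}.\tag{5}$$

For small $\omega_0$ and $\delta_0$, these conditions give the three regimes listed in the abstract. In a harmonic trap $\mu_x=\mu-vr_x^2$ with $\mu>\omega_0/2>0$, the ring has radius and width of order $v^{-1/2}$, and $|\mu_x-\mu_{\bar x}|=O(\sqrt v)$ on it. The correlation between the inner and outer shells is then at most $C(1+\beta)^2v^{-1}e^{-c/\sqrt v}$ for small $v$. It stays negligible down to temperatures that are exponentially small in the inverse trap frequency.

The conditions are sharp in two limits. At $U=0$, condition (2) reaches the band edges. At $J=\delta_0=0$, condition (3) reads

$$\omega_0<\gamma\equiv\sqrt{4J'^2+U^2/4}-U/2 ,$$

and $\gamma$ is the exact energy needed to add a pair to a dimer.

The second limit is approached uniformly in $U$. Take $J'>300J>0$ and $\omega_0=(1-300J/J')\gamma$. By concavity in $\omega_0$, the left side of (3) is at least $1200JJ'$. The bracket is at most $(16+384+768)J'=1168J'$. So in a shallow trap the ring extends to $|\mu_x|\simeq\frac\gamma2(1-300J/J')$ for every $U$.

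Mean-field theory behaves differently. The band energies have mean square $J'^2+2J^2$. By Jensen's inequality, the zero-temperature gap equation at half filling has a nonzero solution whenever $U>2\sqrt{J'^2+2J^2}$. The theorem excludes this superfluid in an interval of $U$ as soon as $J'\ge19J$, and for all $U$ when $J'>194J$.

***Positivity.*** Write $H=h_\uparrow+h_\downarrow-U\sum_xn_{x\uparrow}n_{x\downarrow}+\text{const}$, where $h$ is a real one-body operator. Let $\mathsf A,\mathsf A'$ be real linear combinations of even products of operators $c_x(\tau)$, $c_x^\dagger(\tau)$ of a single species. The time ordering $\mathcal T$ leaves equal-time factors in their written order. The Dyson series gives

$$(\mathsf A,\mathsf A')\equiv\langle\mathcal T\mathsf A_\uparrow\mathsf A'_\downarrow\rangle=\frac{Z_0}{Z}\sum_{n\ge0}\frac{U^n}{n!}\sum_{x_1,\dots,x_n}\int d^n\tau\;D_{\mathsf A}D_{\mathsf A'},\tag{6}$$

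where $Z_0$ is the free partition function and $D_{\mathsf A}=\langle\mathcal T\mathsf A\,n_{x_1}(\tau_1)\cdots n_{x_n}(\tau_n)\rangle_0$ is a real, free, one-species average.

The form (6) is therefore symmetric and positive semidefinite. This is Lieb's spin-reflection positivity [13]. Put $\|\mathsf A\|_0^2=(\mathsf A,\mathsf A)$. By Hölder's inequality for traces, a time-ordered product of operators of norm at most one has a thermal average of modulus at most one. Hence (6) converges, $\|\mathsf A\|_0\le1$ for a single product, and $\chi\le\beta$.

Fix the site $b$. For odd $A,A'$, define

$$(A,A')_b=(Ac_b^\dagger,A'c_b^\dagger)=\langle\mathcal TA'_\downarrow A_\uparrow P_b^\dagger\rangle,\qquad\|A\|^2=(A,A)_b,$$

with $c_b^\dagger$ at time zero. In particular, $\varphi_x(\tau)\equiv\langle P_x(\tau)P_b^\dagger\rangle=\|c_x(\tau)\|^2\ge0$.

***Exchange inequality.*** The following lemma combines two known ideas. The absence of zeros used in its proof is a form of the fermionic Lee–Yang theorem [14], obtained by a contraction of the Asano and Lieb–Sokal type [15,16]. The step from there to an exchange inequality is due to Anari *et al.* [17]. We prove the version needed here.

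**Lemma.** *Let $G$ be a real matrix with rows $I\sqcup\Omega$ and columns $L\sqcup\Omega$, where $|I|=|L|=k$. For $u\geq0$ and subsets $I'\subset I$, $L'\subset L$ of equal size, set*

$$F(I',L')=\sum_{X\subset\Omega}u^{|X|}\big(\det G[I'\cup X,L'\cup X]\big)^2 .$$

*Then, for any $b\in L$,*

$$\sqrt{F(I,L)F(\emptyset,\emptyset)}\le\sum_{i\in I}\sqrt{F(i,b)\,F(I\setminus i,L\setminus b)}.\tag{7}$$

*Proof.* Call a polynomial stable if it has no zero when all its variables have positive real part. For diagonal matrices $z$ and $w$, the Cauchy–Binet formula gives

$$\sum_{|R|=|S|}(\det G[R,S])^2z^Rw^S=\det z\,\det(z^{-1}+GwG^T).$$

This polynomial is stable, because the last matrix has a positive definite Hermitian part.

Next let $f=f_0+f_1z_x+f_2w_x+f_3z_xw_x$ be stable with a positive constant term. We claim that $f_0+uf_3$ is stable. Fix the other variables in the right half-plane, and let $\eta>0$. The polynomial $t\mapsto f(\eta+t,\eta+t)$ has no zero with $\operatorname{Re}t>-\eta$, so $f(\eta,\eta)\ne0$. If $f_3\neq0$, it has two roots with negative real parts, and their product $f(\eta,\eta)/f_3$ cannot lie in $(-\infty,0]$. In either case $f(\eta,\eta)+uf_3\ne0$. Letting $\eta\to0$ proves the claim by Hurwitz's theorem.

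Applying the claim to each $x\in\Omega$ shows that $\sum F(I',L')z^{I'}w^{L'}$ is stable.

Now set $z_i=a_it$ with $a_i>0$, and $w_l=t$ for $l\ne b$. The resulting polynomial $p(t)+w_bq(t)$ is stable, with $p(0)>0$. Hence $r=q/p$ is analytic for $\operatorname{Re}t>0$, with $\operatorname{Re}r\ge0$. By the Herglotz representation, $\alpha=\lim_{t\to\infty}r(t)/t$ is finite and $r(t)\ge\alpha t$ for $t>0$.

We may assume $F(I,L)>0$. The top coefficients of $q$ and $p$, of degrees $2k-1$ and $2k-2$, give $\alpha$. The lowest ones give $r'(0)$. The inequality $\alpha\le r'(0)$ becomes

$$\frac{F(I,L)}{\sum_iF(I\setminus i,L\setminus b)/a_i}\le\frac{\sum_ia_iF(i,b)}{F(\emptyset,\emptyset)} .$$

Optimizing over the $a_i$ gives (7). ∎

Let $A$ be a product of $k$ annihilators $c_i$ and $k-1$ creators, at arbitrary sites and times. By Wick's theorem, $D_{Ac_b^\dagger}$ is, up to a sign, a determinant of free contractions. Its rows are the annihilators and the interaction vertices. Its columns are the creators, including $c_b^\dagger$, and the vertices.

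Take $\Omega$ to be the lattice times a time grid of step $\epsilon$, and put $u=U\epsilon$. The sums $F$ are then Riemann sums for the series in (6), and they converge to it by dominated convergence. The lemma gives

$$\|A\|\le\sum_{i=1}^k\|c_i\|\,\|A\setminus i\|_0,\tag{8}$$

where $A\setminus i$ is $A$ with $c_i$ deleted. We use two consequences.

First, let $A$ and $A'$ be products with $k$ and $k'$ annihilators. The Cauchy–Schwarz inequality and (8) give

$$|\langle\mathcal TA'_\downarrow A_\uparrow P_b^\dagger\rangle|\le\sum_{i\in A}\sum_{j\in A'}\tfrac12(\varphi_i+\varphi_j).\tag{9}$$

The right side is linear in $\varphi$, with total coefficient $kk'$. We call $kk'$ the *weight* of the monomial $A'_\downarrow A_\uparrow$.

Second, take $A=c_3^\dagger c_2c_1$. The lemma holds for any real matrix, so we may subtract real constants $\lambda$ and $\lambda'$ from the contractions $\langle c_3^\dagger c_2\rangle_0$ and $\langle c_3^\dagger c_1\rangle_0$. This gives

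$$\|c_3^\dagger c_2c_1-\lambda c_1+\lambda'c_2\|\le\|c_3^\dagger c_2-\lambda\|_0\|c_1\|+\|c_3^\dagger c_1-\lambda'\|_0\|c_2\| .$$

As $\lambda\to\pm\infty$, the terms $|\lambda|\,\|c_1\|$ cancel. The terms of order one give

$$\big|(c_3^\dagger c_2c_1+\lambda'c_2,\,c_1)_b-\langle\mathcal Tc^\dagger_{3\uparrow}c_{2\uparrow}\rangle\|c_1\|^2\big|\le\|c_3^\dagger c_1-\lambda'\|_0\,\|c_1\|\,\|c_2\|.\tag{10}$$

***Equations of motion.*** For a dimer $d$ with particle number $N_d$, put $M=N_d-1$, $\omega=\mu_x+\mu_{\bar x}$, and

$$\Pi=\sum_{x\in d}P_x,\qquad\Pi'=\sum_{x\in d}(\mu_x-\mu_{\bar x})P_x,\qquad\Gamma=\sum_{x\in d}c_{\bar x\downarrow}c_{x\uparrow}.$$

Let $H_d$ be the part of $H$ internal to $d$. It commutes with $M$. The operator $P_x$ commutes with the interaction, and $Mc_{\bar x\downarrow}c_{x\uparrow}=(s_{x\downarrow}+s_{\bar x\uparrow})c_{\bar x\downarrow}c_{x\uparrow}$. A direct calculation then gives

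$$[\Pi,H_d]=-2J'\Gamma-\omega\Pi-\Pi',\qquad[\Gamma,H_d]=-2J'\Pi-(\omega+UM)\Gamma .\tag{11}$$

Write $\{O\}=\int_0^\beta\langle O(\tau)P_b^\dagger\rangle\,d\tau$, so that $\{\Pi\}=\sum_{x\in d}\chi(x,b)$. Let $K_w$ be the hopping on the weak bonds. For an even operator $O$ on $d$, integrating $\partial_\tau\langle O(\tau)P_b^\dagger\rangle$ gives

$$\{[O,H_d]\}=-\{[O,K_w]\}+\langle[O,P_b^\dagger]\rangle .\tag{12}$$

The last term is bounded and vanishes unless $b\in d$. The commutator with $K_w$ replaces each fermion operator in turn by $\pm J$ times the same operator on one of its two weak neighbours. It preserves weights.

Call a dimer *interior* if it lies in the ring together with all neighbouring dimers. For numbers $E_d$ indexed by the interior dimers, we write $E_d\preceq w$ if

$$|E_d|\le\sum_yw_{dy}\,\chi(y,b)+C\,\mathbf 1[\operatorname{dist}(b,d)\le1].$$

Here $w_{dy}\ge0$ vanishes unless $\operatorname{dist}(y,d)\le2$, and $\sum_dw_{dy}\le w$ for every $y$. Constants $C$ never depend on $\beta$ or on the lattice.

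Each monomial below is attached to a site $x\in d$. Its operators sit at sites reached from $x$ by fixed sequences of bond directions, and each such sequence defines an injective map of sites. By (9), a monomial of weight $kk'$, summed over $x\in d$, therefore contributes $\preceq kk'$. For example,

$$\{[\Pi,K_w]\}\preceq4J,\qquad\{[\Gamma,K_w]\}\preceq4J.\tag{13}$$

Our aim is an estimate

$$m\{\Pi\}\preceq w\quad\text{with}\quad w<m.\tag{14}$$

***Weak attraction.*** Use (12) with $O=\Gamma$. By Cauchy–Schwarz, $|\{\Gamma\}|\le\{\Pi\}$. The interaction term is

$$\langle(M\Gamma)(\tau)P_b^\dagger\rangle=2\sum_{x\in d}(s_xc_{\bar x},c_x)_b .$$

Since $-s_xc_{\bar x}=c_x^\dagger c_{\bar x}c_x+\frac12c_{\bar x}$, inequality (10) with $\lambda'=\frac12$ gives

$$|(s_xc_{\bar x},c_x)_b|\le|\langle c^\dagger_{x\uparrow}c_{\bar x\uparrow}\rangle|\,\varphi_x+\langle s_{x\uparrow}s_{x\downarrow}\rangle^{1/2}\sqrt{\varphi_x\varphi_{\bar x}} .$$

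The Hermitian operators $4s_{x\uparrow}s_{x\downarrow}$ and $c^\dagger_{x\uparrow}c_{\bar x\uparrow}+\text{h.c.}$ anticommute and have norm one. The squares of their averages therefore sum to at most one. Let $\xi\in[0,1]$ be the larger of the two values of $4\langle s_{x\uparrow}s_{x\downarrow}\rangle$ on $d$. Then

$$|\{M\Gamma\}|\le\big(\sqrt{1-\xi^2}+\sqrt\xi\big)\{\Pi\}\le\tfrac85\{\Pi\},$$

where we used $\sqrt\xi\le\frac38+\frac23\xi$ and $\frac38+\frac{\sqrt{13}}3<\frac85$.

Together with (11) and (13), this gives $(2J'-\omega_0-\frac85U)\{\Pi\}\preceq4J$. Under condition (2), this is (14).

***Arbitrary attraction.*** We now treat the interaction on the dimer exactly. Let $Q=1-M^2$. An operator that removes two particles leaves $M\in\{-1,0,1\}$, so $QM=0$ on its range. Eliminating $\Gamma$ from (11) gives two identities:

$$[(\omega+UM)\Pi-2J'\Gamma,\,H_d]=(4J'^2-\omega^2-U\omega M)\Pi-(\omega+UM)\Pi',\tag{15}$$

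$$[Q(\omega\Pi-2J'\Gamma),\,H_d]=(4J'^2-\omega^2)Q\Pi-\omega Q\Pi'.\tag{16}$$

With $\tilde n=1-n=cc^\dagger$, the operators involved are

$$\begin{aligned}
MP_x&=(n_{\bar x\uparrow}n_{\bar x\downarrow}-\tilde n_{\bar x\uparrow}\tilde n_{\bar x\downarrow})P_x=(s_{\bar x\uparrow}+s_{\bar x\downarrow})P_x,\\
M^2P_x&=(n_{\bar x\uparrow}n_{\bar x\downarrow}+\tilde n_{\bar x\uparrow}\tilde n_{\bar x\downarrow})P_x,\\
QP_x&=(n_{\bar x\uparrow}\tilde n_{\bar x\downarrow}+\tilde n_{\bar x\uparrow}n_{\bar x\downarrow})P_x,\\
Qc_{\bar x\downarrow}c_{x\uparrow}&=(n_{\bar x\uparrow}\tilde n_{x\downarrow}+\tilde n_{\bar x\uparrow}n_{x\downarrow})c_{\bar x\downarrow}c_{x\uparrow}.
\end{aligned}$$

The first two lines give the difference and the sum of the nonnegative numbers $\|n_{\bar x}c_x\|^2$ and $\|\tilde n_{\bar x}c_x\|^2$. Hence

$$|\{M\Pi\}|\le\{M^2\Pi\}\le\{\Pi\}+|\{Q\Pi\}|.\tag{17}$$

Each of the last two lines consists of two monomials with six operators and weight 4. Thus $\{Q\Pi'\}\preceq8\delta_0$. The commutators of $Q\Pi$ and $Q\Gamma$ with $K_w$ each contribute $\preceq2\cdot6\cdot2\cdot4\,J=96J$. Equations (12) and (16) give

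$$\{Q\Pi\}\preceq\frac{96J}{2J'-\omega_0}+\frac{8\delta_0\omega_0}{4J'^2-\omega_0^2}.\tag{18}$$

Since $s=\frac12(c^\dagger c-cc^\dagger)$, each $s_{\bar x\sigma}P_x$ is an average of two signed monomials with four operators and weight 2. Therefore

$$\{(\omega+UM)\Pi'\}\preceq\delta_0(\omega_0+4U),\qquad U\{[M\Pi,K_w]\}\preceq2\cdot4\cdot2\cdot2\,JU=32JU.\tag{19}$$

The last bound grows with $U$, so we improve it for $U>24J'$. In this range, condition (3) implies $J'>192J$. It also implies $2|\mu_y|\le\omega_0+\delta_0<4J'^2/U<U/144$ throughout the ring.

Each monomial of $[M\Pi,K_w]$ has the form $Yc_{y\sigma}$ or $Yc^\dagger_{y\sigma}$. Here $Y$ is a product of three operators on $d$, and $y\notin d$ lies in the ring. Consider $c_{y\uparrow}$; the other cases follow by exchanging spins or taking adjoints. Split it as

$$c_{y\uparrow}=X_++X_-,\qquad X_+=n_{y\downarrow}c_{y\uparrow},\qquad X_-=\tilde n_{y\downarrow}c_{y\uparrow}.$$

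These operators obey

$$[H,X_\pm]=E_\pm X_\pm-[X_\pm,K],\qquad E_\pm=\mu_y\pm U/2,\qquad|E_\pm|\ge\tfrac{143}{288}U .$$

The function $f(t)=\langle\mathcal TY(\tau)X_\pm(t)P_b^\dagger\rangle$ is antiperiodic in $t$. It has no jump at $t=\tau$, because $Y$ and $X_\pm$ anticommute. Its antiperiodic extension jumps at $t=0$ only if $y=b$, and then by at most 2.

The antiperiodic Green's function of $\partial_t-E$ is $g(t)=e^{Et}/(1+e^{\beta E})$ on $(0,\beta)$. It satisfies $\int_0^\beta|g|\le1/|E|$. With $E=E_\pm$ we obtain

$$|f(\tau)|\le\int_0^\beta|g(\tau-t)|\;\big|\langle\mathcal TY(\tau)[X_\pm,K](t)P_b^\dagger\rangle\big|\,dt+2|g(\tau)|\,\mathbf 1[y=b].\tag{20}$$

The commutator $[X_\pm,K]$ is a sum of monomials whose coefficients have total modulus at most $3(J'+2J)$. We apply (9), which holds at unequal times, and integrate over $\tau$. Each $\varphi$, whether taken at $\tau$ or at $t$, becomes a susceptibility times at most $1/|E_\pm|$.

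It remains to count weights. Splitting $c_{y\sigma}$ adds one annihilator of the opposite spin. For three of the four operators in $s_{\bar x\sigma}P_x$ the new weight is $2\cdot2=4$, and for the fourth it is $3\cdot1=3$. Summing over two spins and two neighbours gives $4(3\cdot4+3)=60$. Including both $X_+$ and $X_-$,

$$U\{[M\Pi,K_w]\}\preceq60J\cdot6(J'+2J)\cdot\tfrac{288}{143}\le768JJ'.$$

Combined with (19), this gives $U\{[M\Pi,K_w]\}\preceq32J\min(U,24J')$ for all $U$.

Now insert (15) into (12), and use this bound with (13) and (17)–(19). Condition (3) implies $U\omega_0\le4J'^2-\omega_0^2$. So the second term of (18), multiplied by $U\omega_0$, is at most $8\delta_0\omega_0$. The result is (14), with $m$ the left side of (3) and $w$ its right side.

***Decay inside the ring.*** We use exponential weights, in the spirit of Combes and Thomas [18]. Choose $\kappa>0$ with $we^{3\kappa}<m$. Fix a site $x$ and put $\theta_y=e^{-\kappa|y-x|}$. Multiply (14) by $\max_{y\in d}\theta_y$ and sum over the interior dimers:

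$$m\sum_{y\ \rm interior}\theta_y\chi(y,b)\le we^{3\kappa}\sum_{y}\theta_y\chi(y,b)+C\theta_b .$$

Move the interior terms to the left, and use $\chi\le\beta$ for the others. For interior $x$, this gives

$$\chi(x,b)\le C\Big(\theta_b+\beta\sum_{y\ \text{not interior}}\theta_y\Big).$$

Every site that is not interior has depth at most 2, so it lies at distance at least $\rho(x)-2$ from $x$. Balls grow at most quadratically, so the sum is at most $Ce^{-\kappa\rho(x)/2}$. Halving $\kappa$ proves (4). If $x$ is not interior, (4) follows directly from $\chi\le\beta$.

***Decoupling of the shells.*** Let $a\in\Lambda$ and $b\notin\Lambda$, and let $N$ count the up spins in $\Lambda$. The function $t\mapsto\langle\mathcal TN(t)P_a(\tau)P_b^\dagger\rangle$ is periodic. Its only jump is at $t=\tau$ and equals $-\varphi_a(\tau)$. Its derivative is given by the current across $\partial\Lambda$. Therefore

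$$\varphi_a(\tau)\le\sum_{y\in\Lambda,\;z\notin\Lambda}J_{yz}\int_0^\beta dt\,\Big|\big((c_y^\dagger c_z-c_z^\dagger c_y)(t)\,c_a(\tau),\;c_a(\tau)\big)_b\Big| .$$

Apply (10) to both terms, with $c_1=c_a(\tau)$ and $\lambda'=0$. The disconnected parts cancel, because $\langle c_{y\uparrow}^\dagger c_{z\uparrow}\rangle=\langle c_{z\uparrow}^\dagger c_{y\uparrow}\rangle$.

Moreover, $\|c_y^\dagger(t)c_a(\tau)\|_0^2=\langle\mathcal TP_a(\tau)P_y^\dagger(t)\rangle$, whose integral over $t$ is $\chi(a,y)$. Dividing by $\|c_a(\tau)\|$ and using Cauchy–Schwarz in $t$, we find

$$\sqrt{\varphi_a(\tau)}\le\sum_{y\in\Lambda,\;z\notin\Lambda}J_{yz}\Big[\sqrt{\chi(a,y)\chi(z,b)}+\sqrt{\chi(a,z)\chi(y,b)}\Big].\tag{21}$$

This is an analogue of Simon's inequality for ferromagnets [19]. Under the hypotheses of (5), the bound (4) shows that each susceptibility in (21) is at most $C(1+\beta)e^{-\kappa\rho_0}$. Squaring and letting $\tau\to0$ proves (5) and completes the proof of the theorem. ∎

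In a homogeneous system that lies entirely in the ring, $\rho=\infty$. Then (4), and (21) with $\Lambda=\{a\}$, show that equal-time pair correlations decay exponentially, uniformly in temperature and volume. At $\mu_x=0$, the particle–hole transformation of one species [20] turns them into the transverse spin correlations of the half-filled repulsive model. That model therefore has no Néel order at any repulsion when $J'>194J$.

In conclusion, the splitting found at mean-field level in ref. [3] is a property of the full Hubbard model, under explicit conditions and whatever the state of the two shells. At large anisotropy it persists at all attractions, where mean-field theory predicts that it disappears. The ring then covers the pair gap of an isolated dimer up to a relative correction $O(J/J')$, uniformly in $U$.

The result has limits. We have shown that the shells are mutually incoherent, not that each of them is superfluid. The constant 194 comes from a crude count of monomials. The point $U=5J$, $J'=3.25J$ plotted in ref. [3] lies outside the proven region, which at that anisotropy is $U<25J/16$. The isotropic Dirac dip and imbalanced populations are not treated. The Heisenberg-limit data of ref. [6] suggest that the ring may survive at every $U$ as soon as $J'>2J$; this remains open.
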